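\documentclass[12pt]{iopart}
\usepackage{latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent\textit{Proof.}\ }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title[Glass transition of confined fluids: Universal laws]{Liquid-glass
transition of confined fluids: Universal laws and phase diagram topology in
the mode-coupling theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mode coupling equations for the collective dynamics of a fluid in a
quenched random matrix are analysed rigorously, for overdamped motion in three
dimensions and without the usual small wavenumber cutoff. It is proved that
continuous and discontinuous glass transition lines cannot merge at a
degenerate $A_3$ point, contrary to what is found on wavenumber grids. All
continuous transitions are shown to obey a single scaling law, uniformly in
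time and whatever the nonlinear coupling, with a critical decay $t^{-2/3}$ and
a quadratic growth of the non-ergodicity parameter. In every non-critical fluid
state, the density correlation functions approach their static background as
$t^{-3/2}$.
\end{abstract}

\nosections

A liquid imbibed in a disordered porous solid can be slowed down in two ways.
Its molecules cage each other, as in the bulk, and they are trapped by the
solid. Telling these effects apart is a central difficulty in the study of
confined glassformers \cite{review}. A convenient model for this purpose is the
quenched-annealed (QA) mixture \cite{MG}, in which a fluid moves among randomly
placed immobile particles.

The mode coupling theory (MCT) \cite{gotze} was extended to this model by
Krakoviack \cite{k05a,k05b,k07}. Its memory kernel has a linear term, due to
the matrix, and a quadratic one, due to the fluid. Numerical solutions show
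discontinuous (type B) glass transitions in dilute matrices and continuous
(type A) ones in dense matrices. For hard spheres in a hard sphere matrix, the
two lines were found to merge at a degenerate $A_3$ point, where the jump of
the non-ergodicity parameter vanishes \cite{k05a,k07}. They were found to cross
when the matrix particles can overlap \cite{k07}, and the case of a partly
pinned fluid was left undecided \cite{k11}. It was also stressed in reference
\cite{k05b} that the measurable correlation function decays to a static
background, which is hard to separate from a non-ergodicity parameter growing
linearly beyond a type A transition.

These conclusions rest on a finite grid of wavenumbers, which cuts off a
divergence of the kernel at small wavenumber \cite{k07,k09}. Schnyder, H\"ofling,
Franosch and Voigtmann \cite{SHFV} examined this cutoff for a tagged particle
in a frozen environment, where the kernel is purely linear \cite{GLY}. By formal
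expansions and numerical solutions, they found that its removal changes the
exponents of the localization transition. The order parameter becomes
quadratic, the critical decay is $t^{-2/3}$ instead of $t^{-1/2}$, and a
$t^{-3/2}$ tail appears on the diffusive side. Their scaling equation has the
form known from the self-consistent theory of Anderson localization \cite{VW}.

To our knowledge, the collective problem has not been solved without the
cutoff, and the linear case does not settle it. On a grid, the quadratic term
is relevant however weak it is. It makes the critical exponent $a$ vary
continuously along the type A line, through
$\Gamma(1-a)^2/\Gamma(1-2a)=\lambda$, and it drives $a$ to zero at the
degenerate $A_3$ point, where the exponent parameter $\lambda$ reaches one
\cite{gotze,k05a}.

In this paper, we treat the full nonlinear equations. We prove that the
degenerate $A_3$ point does not exist when the cutoff is absent or small
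(theorem~\ref{t1}). We then prove that, without cutoff, the quadratic term only
changes the time unit at a type A transition, and we obtain one asymptotic
formula valid for all large times (theorem~\ref{t2}). Finally, we determine the
long-time tail in the whole fluid phase (theorem~\ref{t3}). The projection on a
critical eigenfunction and the identification of its singular term follow
reference \cite{SHFV}. The new ingredients are uniform bounds on the solution
and on the quadratic term, which replace any scaling ansatz.

We begin with the statics. The fluid structure factor is the sum
$S^{ff}_q=S^c_q+S^b_q$ of a connected and a blocked part. The connected direct
correlation function obeys $n_f\hat c_q=1-1/S^c_q$, where $n_f$ is the fluid
density. The normalized total and connected density correlation functions are
related by \cite{k05b}
\begin{equation}\label{total}
\phi^T_q(t)=\frac{S^c_q}{S^{ff}_q}\,\phi_q(t)+\frac{S^b_q}{S^{ff}_q}.
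\end{equation}
The matrix, of density $n_m$, enters the dynamics through a non-negative
function $\Delta_p$. It equals $n_m(\hat h^{fm}_p)^2/S^{mm}_p$ in references
\cite{k05a,k05b}, with $\hat h^{fm}$ the fluid-matrix total correlation function
and $S^{mm}$ the matrix structure factor, and it equals $S^b_p/n_f$ in reference
\cite{k07}. Our results cover both versions.

As in reference \cite{k05b}, inertia is neglected. After multiplication by
$q^2$, the MCT equations read
\begin{equation}\label{eom}
\gamma_q\dot\phi_q(t)+q^2\phi_q(t)+\int_0^t du\,m_q(t-u)\dot\phi_q(u)=0,
\qquad \phi_q(0)=1,
\end{equation}
\begin{equation}\label{kernel}
m_q(t)=\int dk\,\kappa(q,k)\,k^2\phi_k(t)+W_q(t),
\end{equation}
\begin{equation*}
W_q(t)=q^2\int\frac{d^3\mathbf{k}}{(2\pi)^3}\,
V^{(2)}_{\mathbf{q},\mathbf{k}}\,\phi_k(t)\phi_p(t).
\end{equation*}
Here $p=|\mathbf{q}-\mathbf{k}|$ and $\gamma_q\propto S^c_q$ is the bare
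friction. With $\mu$ the cosine of the angle between $\mathbf{q}$ and
$\mathbf{k}$, the vertices are
\begin{equation*}
\kappa(q,k)=\frac{S^c_q}{4\pi^2S^c_k}\int_{-1}^1d\mu\,(qS^c_k-k\mu)^2\Delta_p,
\end{equation*}
\begin{equation*}
V^{(2)}_{\mathbf{q},\mathbf{k}}=\frac{n_f}{2}S^c_qS^c_kS^c_p
\left[\hat c_p+\frac{k\mu}{q}(\hat c_k-\hat c_p)\right]^2 .
\end{equation*}
The wavenumbers of all correlators are restricted to $[k_0,\Lambda]$. The upper
cutoff $\Lambda$ is fixed and $0\le k_0\le\Lambda/2$. Our main interest is in
$k_0=0$.

The control parameters $P$, for instance the two densities, range over a compact
set. We use only the following properties.
\begin{itemize}
\item $\gamma_q>0$ and $\kappa(q,k)\ge0$ are continuous in $P$ and in
$q,k\in[0,\Lambda]$.
\item For each $P$ and $q$, $\kappa(q,\cdot)$ and $\kappa(\cdot,q)$ are positive
almost everywhere.
\item $V^{(2)}\ge0$ is bounded, and continuous in $P$ for the supremum norm.
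\end{itemize}
They hold if $S^c$ is positive and finite, $\hat c$ is continuously
differentiable and $\Delta$ is continuous with isolated zeros, these functions
and $\hat c'$ depending continuously on $P$. In particular, $V^{(2)}$ is bounded
because $|k-p|\le q$. Below, $c$ and $C$ are positive constants which may change
from line to line, but do not depend on $P$, $k_0$, wavenumbers, times or
frequencies. We write $v\asymp w$ for $cw\le v\le Cw$, $\|\cdot\|$ for the
supremum over wavenumbers, and $(v,w)=\int dk\,v_kw_k$.

The solution is constructed by the iteration known for finitely many modes
\cite{GS}. Start from $\phi^{(0)}=1$ and let $\phi^{(j+1)}$ solve (\ref{eom})
with the kernel $m^{(j)}$ built on $\phi^{(j)}$. If $\phi^{(j)}$ is completely
monotone, so is $m^{(j)}$. The Laplace transform
$1/[s+q^2/(\gamma_q+\hat m^{(j)}_q(s))]$ is then a Stieltjes function, since
non-zero Stieltjes functions are exactly the reciprocals of non-zero complete
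Bernstein functions \cite{SSV}. Hence $\phi^{(j+1)}$ is completely monotone, with
$|\dot\phi^{(j+1)}|\le q^2/\gamma_q$. For two such solutions, with kernels $m$
and $\tilde m$, the norm $d(t)$ of the difference of their derivatives obeys
$d(t)\le C\int_0^t(d+\|m-\tilde m\|)$. The usual Picard--Gronwall argument then
gives convergence, uniqueness, and continuity in $P$ on bounded time intervals.
The solution is completely monotone, so the non-ergodicity parameter
$f_q=\phi_q(\infty)$ exists.

The long-time limits of the iterates are obtained by repeatedly applying the
order-preserving map $f\mapsto m[f]/(q^2+m[f])$ to the constant 1. Any function
with values in $[0,1]$ which this map does not decrease lies below all the
iterates, hence below $f$. Thus $f$ is a non-decreasing function of the
vertices.

The linear term defines the operator $(\K v)_q=\int dk\,\kappa(q,k)v_k$, whose
square has a continuous, strictly positive kernel. By Jentzsch's theorem
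\cite{J}, its spectral radius $r$ is a simple eigenvalue and the rest of its
spectrum lies in a smaller disc. The right and left eigenfunctions $h$ and
$\ell$ are continuous and strictly positive. We normalize them by $h_{k_0}=1$ and
$(\ell,h)=1$. All these quantities vary continuously with $P$ and $k_0$. We set
\begin{equation*}
\eps=r-1,\qquad \eps_+=\max(\eps,0),\qquad X_\infty=(\ell,m(\infty)).
\end{equation*}
A state is a \emph{fluid} if $f_q=0$ for $q>0$, and a \emph{glass} otherwise. A
\emph{type A point} is a fluid state with $\eps=0$. A \emph{type B point} is a
glass state which is a limit of fluid states.

We now pass to Laplace transforms. Let $\Phi=s\hat\phi$, $Q=s\hat W$ and
$x=s(\gamma+\hat m)$. These functions are non-decreasing in $s$, and at $s=0$
they equal $f$, $W(\infty)$ and $m(\infty)$. Equations (\ref{eom}) and
(\ref{kernel}) become
\begin{equation}\label{lap}
\Phi_q=\frac{x_q}{q^2+x_q},\qquad x=s\gamma+\K(k^2\Phi)+Q.
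\end{equation}
With $\nu_k=x_k^2/(k^2+x_k)$, one has $k^2\Phi_k=x_k-\nu_k$, so that
\begin{equation}\label{full}
(1-\K)x=s\gamma+Q-\K\nu.
\end{equation}
Setting $X(s)=(\ell,x)$ and $N(s)=(\ell,\nu)$, we get the exact identity
\begin{equation}\label{proj}
rN-\eps X=s(\ell,\gamma)+(\ell,Q).
\end{equation}
The first lemma shows that the single number $X$ controls all its terms.

\begin{lemma}\label{l1}
For $0\le s\le1$, one has $x_q(s)\asymp X(s)$ and
$N(s)\asymp X^2/(k_0+X^{1/2})$. For $1\le t\le\infty$, one has
$W_q(t)\le C\|V^{(2)}\|X(1/t)^2$.
\end{lemma}

\pf Let $Z=\int dk\,k^2\Phi_k$. Bounding one correlator in $W$ by 1 gives
$Q_q\le CZ$, hence $x_q\le C(s+Z)\le C$. In particular $\Phi_k\ge cx_k$. Using
$x\ge\K(k^2\Phi)$ twice, we find
\begin{equation*}
x_q\ge c\int dk\left[\int dk'\,\kappa(q,k')k'^2\kappa(k',k)\right]k^2\Phi_k
\ge cZ,
\end{equation*}
because the bracket is continuous and strictly positive. Since also
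$x_q\ge cs$, we have $x_q\asymp s+Z\asymp X$. It follows that
$N\asymp X^2\int dk/(k^2+X)$, which is the second claim.

As $\phi_k$ is non-increasing,
$(1-e^{-1})\phi_k(t)\le\Phi_k(1/t)\le CX(1/t)/k^2$. In the integral defining
$W_q$, one of $k$ and $p$ is at least $q/2$. The corresponding correlator is at
most $CX/q^2$, which absorbs the prefactor $q^2$. The integral of the other one
over its wavevector is at most $CX$. \done

We can now discuss the dynamical phase diagram.

\begin{theorem}\label{t1}
There are $\delta>0$ and $k_*>0$ such that, for all $P$ and all $k_0\le k_*$,
one has $X_\infty\ge c\,\eps_+(\eps_++k_0)$ and
\begin{equation}\label{gap}
\mbox{either}\quad X_\infty\le C\eps_+(\eps_++k_0)\qquad\mbox{or}\quad
X_\infty\ge\delta.
\end{equation}
For each such $k_0$, the type B points form a closed set, on which
$X_\infty\ge\delta$. In particular, no type A point is a limit of type B points.
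\end{theorem}

\pf For $s>0$, we have $X>0$, and (\ref{proj}) gives $rN\ge\eps X$. By
lemma~\ref{l1}, $X\ge c\,\eps_+(k_0+X^{1/2})$. The lower bound follows on
letting $s\to0$.

If $X_\infty>0$, equation (\ref{proj}) at $s=0$ and lemma~\ref{l1} give
\begin{equation}\label{static}
\frac{cX_\infty}{k_0+X_\infty^{1/2}}\le\eps+C\|V^{(2)}\|X_\infty.
\end{equation}
Choose $k_*$ and $\delta$ so small that the last term is at most half of the
left-hand side whenever $k_0\le k_*$ and $X_\infty<\delta$. In that case
$X_\infty\le C\eps(k_0+X_\infty^{1/2})$, which proves (\ref{gap}).

By lemma~\ref{l1}, the fluid states are those with $X_\infty=0$. They satisfy
$\eps\le0$ by the lower bound, and so do their limits. By (\ref{gap}), the set
of type B points is therefore the intersection of the closure of the fluid
domain with $L=\{P:X_\infty\ge\delta\}$. Finally,
$X_\infty=\inf_t(\ell,m(t))$ is an infimum of continuous functions of $P$, so
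$L$ is closed. \done

At a degenerate $A_3$ point, a type B line ends on a type A point. The theorem
excludes this for all the systems considered, as soon as $k_0\le k_*$. The
point found on a grid in references \cite{k05a,k07} is thus not a property of
the integral equations which the grid approximates. Type A points themselves do
exist. For $k_0=\eps=0$, inequality (\ref{static}) has no solution with
$0<X_\infty\le C$ when $V^{(2)}$ is small, that is, at low fluid density.

The theorem also says what happens at a junction of the two lines, by which we
mean a type B point which is a limit of type A points. Take a neighbourhood in
which the first bound in (\ref{gap}) is below $\delta/2$. Its states with
$\eps>0$ are glasses, and those close to a type A point lie outside $L$. Suppose
that these glass states form a connected set and that some of them belong to
$L$, as happens when the type B line crosses the line $\eps=0$ transversally.
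This set then contains a boundary point of $L$. There $X_\infty$ jumps by at
least $\delta/2$, so this is a glass-glass transition.

No such supposition is needed for the analogue of the schematic $F_{12}$ model,
in which given vertices with $r=1$ are multiplied by two parameters,
$\kappa\to\alpha_1\kappa$ and $V^{(2)}\to\alpha_2V^{(2)}$. Let
$(1,\alpha_2^*)$ be a junction. Since $X_\infty$ is non-decreasing in both
parameters, $\beta(\alpha_1)=\min\{\alpha_2:(\alpha_1,\alpha_2)\in L\}$ is
non-increasing and at most $\alpha_2^*$ for $\alpha_1>1$. Since $L$ is closed,
$\beta$ tends to $\alpha_2^*$ as $\alpha_1\downarrow1$. By (\ref{gap}), it
traces a line of glass-glass transitions starting at the junction. The $F_{12}$
model itself has no such line.

We turn to the time dependence, and take $k_0=0$ from now on. Let $P_c$ be a
type A point and define, at $P_c$,
\begin{equation}\label{AB}
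A=\frac{\pi}{2}\,\ell_0,\qquad
B=(\ell,\gamma)+\int_0^\infty dt\,(\ell,W(t)).
\end{equation}
Let $X_*(s,\eps)$ be the positive root of
\begin{equation}\label{cubic}
AX_*^{3/2}-\eps X_*=Bs,
\end{equation}
and let $G(t,\eps)$ be the function with Laplace transform $X_*/s$. Explicitly,
$G(t,0)=(B/At)^{2/3}/\Gamma(1/3)$ and, for $\pm\eps>0$,
\begin{equation*}
G(t,\eps)=\frac{\eps^2}{A^2}\,g_\pm(t/t_\eps),\qquad
t_\eps=\frac{A^2B}{|\eps|^3},
\end{equation*}
\begin{equation}\label{g}
g_\pm(\tau)=\frac{1\pm1}{2}+\frac{2}{9\sqrt3\,\pi}\int_{2\tau/27}^\infty
\frac{d\theta}{\theta}\,e^{\mp\theta}
\left[K_{2/3}(\theta)\pm K_{1/3}(\theta)\right],
\end{equation}
where $K_{1/3}$ and $K_{2/3}$ are modified Bessel functions.

To check (\ref{g}), note that $z\hat g_\pm(z)$ must equal $u(z)^2$, where $u(z)$
is the positive root of $u^3\mp u^2=z$. Consider
\begin{equation*}
J(\tau)=\frac{1}{2\pi i}\int 2u\,e^{\tau(u^3\mp u^2)}\,du,
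\end{equation*}
taken from $\infty e^{-i\pi/3}$ to $\infty e^{i\pi/3}$ along the two rays. For
large $z$, closing the contour on the right shows that
$\hat J(z)=2u/(3u^2\mp2u)=d(u^2)/dz$, and this extends to all $z>0$ by
analyticity. Hence $g_\pm(\tau)=u(0^+)^2+\int_\tau^\infty J(\tau')\,d\tau'/\tau'$.
The shift $u=w\pm1/3$ turns the exponent into $\tau(w^3-w/3\mp2/27)$, so that
\begin{equation*}
J(\tau)=2e^{\mp2\tau/27}\left[\pm\frac{\mathrm{Ai}(\zeta)}{3(3\tau)^{1/3}}
-\frac{\mathrm{Ai}'(\zeta)}{(3\tau)^{2/3}}\right],\qquad
\zeta=\frac{(3\tau)^{2/3}}{9}.
\end{equation*}
The Bessel representations of $\mathrm{Ai}$ and $\mathrm{Ai}'$ \cite{NIST} give
(\ref{g}). It follows that $g_\pm(\tau)\sim\tau^{-2/3}/\Gamma(1/3)$ at small
$\tau$, while $g_+\to1$ and $g_-(\tau)\sim\tau^{-3/2}/(2\sqrt\pi)$ at large
$\tau$, in agreement with the limits found in reference \cite{SHFV}. In
particular, $G$ is positive and continuous in $(t,\eps)$.

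\begin{theorem}\label{t2}
At every type A point $P_c$, the constant $B$ is finite. If $P\to P_c$ and
$t\to\infty$ in any manner, then
\begin{equation}\label{main}
\phi_q(t)=\frac{h_q}{q^2}\,G(t,\eps)\,[1+o(1)],
\end{equation}
uniformly for $q$ bounded away from zero.
\end{theorem}

\begin{theorem}\label{t3}
In every fluid state with $\eps<0$, the collective diffusion coefficient
$D=[\gamma_0+\int_0^\infty dt\,m_0(t)]^{-1}$ is positive and, for $q>0$ and
$t\to\infty$,
\begin{equation}\label{tail}
\phi_q(t)=\frac{\sqrt\pi}{4}\,\frac{R_q}{q^2(Dt)^{3/2}}\,[1+o(1)],\qquad
R=(1-\K)^{-1}\kappa(\cdot,0)>0.
\end{equation}
\end{theorem}

The main obstacle to the proofs is the term $Q$ in (\ref{proj}), which depends
on the whole history of the solution. The next lemma shows that this history
has a finite weight.

\begin{lemma}\label{l2}
Every fluid state has a neighbourhood in which $Y(t)=X(1/t)$ satisfies, for
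$t\ge1$,
\begin{equation*}
Y(t)\le C(\eps_+^2+t^{-2/3}),\qquad\mbox{and}\quad
Y(t)\le\frac{C}{|\eps|t}\quad\mbox{if }\eps<0.
\end{equation*}
\end{lemma}

\pf The function $Y$ is non-increasing in $t$ and continuous in $P$, and it
tends to zero in the given state. For any $\eta>0$, there are thus a time $T$
and a neighbourhood in which $Y(t)\le\eta$ for $t\ge T$. Let
$I(t)=1+\int_1^tY^2$. Splitting the Laplace integral at time $t$ and using
lemma~\ref{l1} gives $(\ell,Q(1/t))\le CI/t+CY^2$. Also $rN\ge cY^{3/2}$, which
absorbs $CY^2$ if $\eta$ is small. So (\ref{proj}) yields
\begin{equation}\label{boot}
cY^{3/2}-\eps Y\le CI/t\qquad(t\ge T).
\end{equation}
Therefore $Y\le C\eps_+^2+C(I/t)^{2/3}$ and
\begin{equation}\label{ode}
\dot I\le C\eps_+^4+C(I/t)^{4/3},
\end{equation}
with constants independent of $\eta$.

Beyond some time $T'$, one has $I/t\le2\eta^2$. Fix $\eta$ so small that the
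last term of (\ref{ode}) is then at most $I/(8t)$. Integration gives
$I\le C(t^{1/8}+\eps_+^4t)$. Inserting this in (\ref{ode}) gives
$\dot I\le C(\eps_+^4+t^{-7/6})$, hence $I\le C(1+\eps_+^4t)$. Both bounds now
follow from (\ref{boot}) for $t\ge T'$. They are trivial for $1\le t\le T'$.
\done

We next determine $x(s)$ near $P_c$. We claim that, as $P\to P_c$ and $s\to0$ in
any manner,
\begin{equation}\label{laplaw}
x_q(s)=h_qX_*(s,\eps)\,[1+o(1)]\qquad\mbox{uniformly in }q\in[0,\Lambda].
\end{equation}
By the two lemmas, $X\to0$ and $W_q(t)\le C[\eps_+^4+(1+t)^{-4/3}]$. Thus $B$ is
finite and $\|Q\|\le C(s+\eps_+^4)$. Times beyond any fixed $T$ contribute at
most $C(sT^{-1/3}+\eps_+^4)$ to $Q$, while $W$ converges to its value at $P_c$ on
$[0,T]$. Moreover, $\eps_+^4\le CX^2$ by theorem~\ref{t1}. The right-hand side
of (\ref{proj}) is therefore $Bs[1+o(1)]+O(X^2)$.

Write $x=Xh+x^\perp$, with $(\ell,x^\perp)=0$. On this subspace, $1-\K$ has a
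uniformly bounded inverse near $P_c$. Since $\|\K\nu\|\le CN\le CX^{3/2}$,
equation (\ref{full}) gives $\|x^\perp\|\le C(s+X^{3/2})$. Equation (\ref{proj})
gives $s\le C(X^{3/2}+|\eps|X)$, so $\|x^\perp\|=o(X)$. The substitution
$k=X^{1/2}v$ and dominated convergence then yield
\begin{equation*}
\frac{N}{X^{3/2}}=\int dv\,\frac{\ell_k\,(x_k/X)^2}{v^2+x_k/X}
\ \longrightarrow\ \ell_0\int_0^\infty\frac{dv}{v^2+1}=A.
\end{equation*}
Hence $X$ solves $A'X^{1/2}-B's/X=\eps$, with $A'\to A$ and $B'\to B$. For fixed
$A'$ and $B'$, the left-hand side increases with $X$. For any fixed $\omega>1$,
it eventually exceeds $\eps$ at $\omega X_*$ and is below $\eps$ at
$X_*/\omega$. So $X/X_*\to1$, which proves (\ref{laplaw}).

To return to the time domain, we use the continuity theorem \cite{feller} in the
following form. If non-negative, non-increasing functions have Laplace
transforms converging for all $z>0$ to that of a continuous function, then they
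converge pointwise to this function. It suffices to prove (\ref{main}) along
sequences for which $\eps t^{1/3}$ has a limit $b\in[-\infty,\infty]$.

Suppose that $b$ is finite. Since $X_*(z/t,\eps)=t^{-2/3}X_*(z,\eps t^{1/3})$,
equations (\ref{lap}) and (\ref{laplaw}) show that the transform of
$\tau\mapsto t^{2/3}q^2\phi_q(t\tau)/h_q$ tends to $X_*(z,b)/z$. The value of
this function at $\tau=1$ thus tends to $G(1,b)$. So does
$t^{2/3}G(t,\eps)=G(1,\eps t^{1/3})$, and (\ref{main}) follows. If $b=+\infty$,
the transform of $\tau\mapsto(A/\eps)^2q^2\phi_q(t\tau)/h_q$ tends to $1/z$, and
(\ref{main}) follows from $g_+(\infty)=1$.

The case $b=-\infty$ depends on a subleading term of the transform, and we treat
it together with theorem~\ref{t3}. Consider either of two limits, both with
$\eps<0$:
\begin{itemize}
\item[(a)] $P$ is a fixed fluid state and $s\to0$;
\item[(b)] $P\to P_c$ and $s/|\eps|^3\to0$.
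\end{itemize}
Let $y(s)=x(s)/s=\gamma+\hat m(s)$. By the lemmas, $\|y(0)\|\le C/|\eps|$, so
$D=1/y_0(0)$ is positive. At fixed $P$, we also have
$\|\K\nu\|/s\le CX^{3/2}/s\to0$. Dividing (\ref{full}) by $s$ thus gives
$(1-\K)y(0)=\gamma+\hat W(0)$ and
\begin{equation}\label{diff}
(1-\K)[y(0)-y(s)]=\K\nu(s)/s+\hat W(0)-\hat W(s).
\end{equation}
Multiplying the two bounds of lemma~\ref{l2} gives
$W_q(t)\le Ct^{-5/3}/|\eps|$, so that
\begin{equation}\label{rem}
\|\hat W(0)-\hat W(s)\|\le Cs^{2/3}/|\eps|.
\end{equation}

In both limits, $Dy_k(s)\to1$ when in addition $k\to0$. In (b), this follows from
(\ref{laplaw}), which gives $y_k(s)=h_kB|\eps|^{-1}[1+o(1)]$, including at
$s=0$. In (a), equation (\ref{diff}) gives $\|y(0)-y(s)\|\to0$. Furthermore,
$y(0)=\gamma+\K y(0)+\hat W(0)$ is continuous at $k=0$, by dominated convergence
and the bound $W_k(t)\le Ck^2$. The substitution $k=(s/D)^{1/2}v$ now shows that
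\begin{equation*}
(\K\nu)_q/s=s^{1/2}D^{-3/2}\left[\frac{\pi}{2}\kappa(q,0)+o(1)\right],
\end{equation*}
uniformly in $q$. As $D\asymp|\eps|$, the term (\ref{rem}) is negligible compared
with $s^{1/2}D^{-3/2}$.

In (a), the operator $(1-\K)^{-1}=\sum_j\K^j$ is bounded, and $R$ is continuous
and strictly positive. In (b), this operator equals
$h\,(\ell,\cdot)/|\eps|+O(1)$. Since $(\ell,\kappa(\cdot,0))=r\ell_0$, we then
have $R_q=\ell_0h_q|\eps|^{-1}[1+o(1)]$. In both cases, (\ref{diff}) gives
\begin{equation*}
y_q(0)-y_q(s)=\frac{\pi}{2}R_qD^{-3/2}s^{1/2}\,[1+o(1)].
\end{equation*}
Now $\hat\phi_q=y_q/(q^2+sy_q)=y_q/q^2+O(s/\eps^2)$ for $q$ bounded away from
zero, and this error is negligible too. Hence
\begin{equation*}
\hat\phi_q(0)-\hat\phi_q(s)=E\,s^{1/2}[1+o(1)],\qquad
E=\frac{\pi R_q}{2q^2D^{3/2}}.
\end{equation*}

Taking $s=z/t$, we see that the transform of
$\tau\mapsto t^{1/2}E^{-1}\int_{t\tau}^\infty dt'\,\phi_q(t')$ tends to
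$z^{-1/2}$. These functions therefore converge to $(\pi\tau)^{-1/2}$. They are
convex, so their derivatives converge as well. At $\tau=1$, this gives
$\phi_q(t)\sim Et^{-3/2}/(2\sqrt\pi)$, which is (\ref{tail}). Limit (a) proves
theorem~\ref{t3}. In limit (b), we insert $D\sim|\eps|/B$ and
$R_q\sim\ell_0h_q/|\eps|$ to obtain
\begin{equation*}
\phi_q(t)\sim\frac{h_q}{q^2}\,\frac{AB^{3/2}}{2\sqrt\pi\,|\eps|^{5/2}t^{3/2}}
=\frac{h_q}{q^2}\,\frac{\eps^2}{A^2}\,\frac{(t/t_\eps)^{-3/2}}{2\sqrt\pi}.
\end{equation*}
This is (\ref{main}) for $b=-\infty$, and theorem~\ref{t2} is proved. \done

The quadratic vertex appears in this result only through the constant $B$. The
critical exponent is $2/3$ along the whole type A line, arbitrarily close to the
junction with the type B line. This value lies outside the range $a\le1/2$
allowed by the exponent parameter on a grid. The time scale diverges as
$|\eps|^{-3}$, and the diffusion coefficient vanishes as $|\eps|/B$. On the
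glass side, letting $s\to0$ in (\ref{laplaw}) gives, uniformly in $q$,
\begin{equation}\label{fq}
f_q=\frac{h_q}{h_q+q^2\xi^2}\,[1+o(1)],\qquad \xi=A/\eps.
\end{equation}

These results carry over to the measurable function $\phi^T_q(t)$ through
(\ref{total}). At fixed $q>0$, the glassy contribution to its plateau is
\begin{equation*}
\phi^T_q(\infty)-\frac{S^b_q}{S^{ff}_q}=
\frac{S^c_q}{S^{ff}_q}\,\frac{h_q}{A^2q^2}\,\eps_+^2\,[1+o(1)].
\end{equation*}
If $\eps$ and the structure factors are differentiable in the fluid density, the
plateau therefore has no kink at a type A transition, and its slope there is
entirely static. According to theorem~\ref{t1}, the linear growth discussed in
reference \cite{k05b} is confined to values of $\eps$ of order $k_0$ or less.
The transition can nevertheless be identified without knowing the background.
The ratio
\begin{equation*}
\frac{\phi^T_q(t)-\phi^T_q(2t)}{\phi^T_q(2t)-\phi^T_q(4t)}
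\end{equation*}
contains no static quantity. At long times, it tends to $2^{2/3}$ at every
type A point and to $2^{3/2}$ in every other fluid state.

In conclusion, the long-wavelength modes govern the continuous transitions of
the MCT for QA systems, even in the presence of the nonlinear cage term. They
impose one universal scaling law, and they prevent the continuous and
discontinuous lines from merging smoothly. These statements concern the
overdamped equations with an upper wavenumber cutoff. We have not estimated
$\delta$, $k_*$ or the width of the asymptotic window, which may be small for a
given system. Nor do we claim that the exponents describe real fluids, since the
small wavenumber form of the vertex is an approximation \cite{SHFV} and
localization in the Lorentz model is controlled by percolation \cite{HFF}. The
theorems do establish what the theory predicts once the arbitrary lower cutoff
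is removed, and thus give a reference for numerical solutions and for attempts
to improve the vertex.

\Bibliography{99}

\bibitem{review} Alcoutlabi M and McKenna G B 2005
\textit{J. Phys.: Condens. Matter} \textbf{17} R461

\bibitem{MG} Madden W G and Glandt E D 1988 \textit{J. Stat. Phys.}
\textbf{51} 537

\bibitem{gotze} G\"otze W 2009 \textit{Complex Dynamics of Glass-Forming
Liquids: A Mode-Coupling Theory} (Oxford: Oxford University Press)

\bibitem{k05a} Krakoviack V 2005 \textit{Phys. Rev. Lett.} \textbf{94} 065703

\bibitem{k05b} Krakoviack V 2005 \textit{J. Phys.: Condens. Matter}
\textbf{17} S3565

\bibitem{k07} Krakoviack V 2007 \textit{Phys. Rev.} E \textbf{75} 031503

\bibitem{k11} Krakoviack V 2011 \textit{Phys. Rev.} E \textbf{84} 050501(R)

\bibitem{k09} Krakoviack V 2009 \textit{Phys. Rev.} E \textbf{79} 061501

\bibitem{SHFV} Schnyder S K, H\"ofling F, Franosch T and Voigtmann Th 2011
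\textit{J. Phys.: Condens. Matter} \textbf{23} 234121

\bibitem{GLY} G\"otze W, Leutheusser E and Yip S 1981 \textit{Phys. Rev.} A
\textbf{23} 2634

\bibitem{VW} Vollhardt D and W\"olfle P 1982 \textit{Phys. Rev. Lett.}
\textbf{48} 699 \nonum W\"olfle P and Vollhardt D 2010 \textit{Preprint}
arXiv:1004.3238

\bibitem{GS} G\"otze W and Sj\"ogren L 1995 \textit{J. Math. Anal. Appl.}
\textbf{195} 230 \nonum Franosch T and Voigtmann Th 2002
\textit{J. Stat. Phys.} \textbf{109} 237

\bibitem{SSV} Schilling R L, Song R and Vondra\v{c}ek Z 2012
\textit{Bernstein Functions} 2nd edn (Berlin: De Gruyter) ch 7

\bibitem{J} Jentzsch R 1912 \textit{J. Reine Angew. Math.} \textbf{141} 235

\bibitem{NIST} Olver F W J, Lozier D W, Boisvert R F and Clark C W (ed) 2010
\textit{NIST Handbook of Mathematical Functions} (Cambridge: Cambridge
University Press) ch 9 and 10

\bibitem{feller} Feller W 1971 \textit{An Introduction to Probability Theory
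and Its Applications} vol 2, 2nd edn (New York: Wiley) section XIII.1

\bibitem{HFF} H\"ofling F, Franosch T and Frey E 2006
\textit{Phys. Rev. Lett.} \textbf{96} 165901

\endbib
\end{document}
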